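\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\renewcommand{\subset}{\subseteq}
\renewcommand\P{\mathbb{P}}
\newcommand\Coh{\mathbb{C}}
\newcommand\Ran{\mathbb{B}}
\newcommand\Hec{\mathbb{D}}
\newcommand\GH{\mathbb{G}}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\newcommand\bb{\mathfrak{b}}
\newcommand\add{\mathrm{add}(\mathcal{M})}
\newcommand\Mat{2^{\omega\times\omega}}
\newcommand\rest{\restriction}
\DeclareMathOperator{\dom}{dom}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}
\newcommand{\seqq}[2]{\left\langle #1 :\, #2\right\rangle}

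\title[Small classifying invariants]{Small classifying invariants\\ and countable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Absolute classification, Borel equivalence relations, countable structures, Gandy--Harrington forcing, random forcing, the bounding number.}
\subjclass[2020]{03E15, 03E17, 03E40.}

\begin{document}

\begin{abstract}
Shani proved that $E_1$ has no absolute classification, and no generically absolute classification by fewer than $\add$ many $E_0$-classes. We prove both lower bounds for every Borel equivalence relation which is not classifiable by countable structures, and for invariants of any kind. Thus a Borel equivalence relation is classifiable by countable structures if and only if it has an absolute classification, if and only if it has a generically absolute classification by sets of hereditary size less than $\add$.

When absoluteness for random forcing is required as well, the threshold is exactly the bounding number $\bb$, and it is attained by $E_1$. For analytic equivalence relations we prove a corresponding separation theorem.
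\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To classify the points of a Polish space $X$ up to an equivalence relation $E$ is to find a \textbf{complete classification}: a map $c$ on $X$ with $c(x)=c(y)$ exactly when $x\mathrel{E}y$. This paper asks how large the invariants $c(x)$ have to be if $c$ is to keep working in forcing extensions.

Recall that $E$ is \textbf{Borel reducible} to $F$ if it is the pullback of $F$ by a Borel map. It is \textbf{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in some countable language. Scott sentences then serve as hereditarily countable invariants, and they are complete in every extension of the universe.

Let $E_0$ be eventual equality on $2^\omega$. Let $E_1$ be the relation on $\Mat$ of having all but finitely many columns in common, where the $n$'th column of $u$ is $u(n,\cdot)$. By a theorem of Kechris and Louveau \cite{KL97}, $E_1$ is not classifiable by countable structures. Shani \cite{Sha} found that it does have well-behaved invariants, once these are allowed to be uncountable and are asked to be complete only in Cohen extensions.

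\subsection{Absolute classifications and their size}

We write $\Coh$, $\Ran$ and $\Hec$ for Cohen, random and Hechler forcing. The bounding number $\bb$ and the additivity $\add$ of the meager ideal are computed in the ground model $V$ unless stated otherwise.

\begin{defn}[{\cite[Definition 1.5 and Section 6]{Sha}}]\label{def:abs}
Let $E$ be an analytic equivalence relation on $X$. An \textbf{absolute $E$-invariant map} $c$ is given by a formula, with a parameter from $V$, such that:
\begin{itemize}
\item in each generic extension $W$ it defines a function $c^W$ on $X$ which is constant on $E$-classes;
\item $c^W(x)=c^{W'}(x)$ whenever $x\in W\subset W'$.
\end{itemize}
It is a \textbf{$\P$-absolute classification} if it is a complete classification in all $\P$-generic extensions. We say \textbf{generically absolute} when $\P=\Coh$, \textbf{random absolute} when $\P=\Ran$, and \textbf{absolute} when this holds for all $\P$. The relation $E$ is \textbf{generically classifiable} if it has a generically absolute classification.
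\end{defn}

In \cite{Sha} the two bulleted conditions are imposed on all ZF extensions. Our lower bounds need only the weaker form above, and the classifications we exhibit satisfy the stronger one.

Note that $c(x)\in V[x]$. The \textbf{size} of $c(x)$ is the cardinality, in $V[x]$, of the transitive closure of $\{c(x)\}$. A $\P$-absolute classification has size $<\kappa$ if $c(x)$ has size $<\kappa$ for all $x$ in all $\P$-generic extensions, and similarly for $\leq\kappa$. For example, for infinite $\kappa$, a classification by $\kappa$-sequences of $E_0$-classes has size $\leq\kappa$.

\begin{thm}[{Shani \cite[Theorem 1.10]{Sha}}]\label{thm:shani}
$E_1$ has a generically absolute classification by $\bb$-sequences of $E_0$-classes. It has none by sequences of $E_0$-classes of length $<\add$, and it has no absolute classification.
\end{thm}

Our main result extends the two negative statements to all invariants, and to all Borel equivalence relations for which they could hold.

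\begin{thm}\label{thm:main}
Let $E$ be a Borel equivalence relation which is not classifiable by countable structures.
\begin{enumerate}
\item $E$ has no generically absolute classification of size $<\add$.
\item If $E$ is generically classifiable, then it has no random absolute classification of size $<\bb$.
\item $E$ has no $\Coh*\dot\Hec$-absolute classification, of any size.
\end{enumerate}
\end{thm}

Together with the Scott analysis, this characterizes classifiability by countable structures.

\begin{cor}
For a Borel equivalence relation $E$, the following are equivalent:
\begin{itemize}
\item $E$ is classifiable by countable structures;
\item $E$ has an absolute classification;
\item $E$ has a generically absolute classification of size $<\add$;
\item $E$ has a classification of size $<\bb$ which is both generically absolute and random absolute.
\end{itemize}
\end{cor}

The cardinal $\bb$ is optimal, because Shani's classification of $E_1$ is also random absolute. More generally, we compute the least size of invariants for $E_1$ for every forcing whose last step adds a random real.

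\begin{thm}\label{thm:E1}
For a poset $\P$ and an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $E_1$ has a $\P*\dot\Ran$-absolute classification of size $\leq\kappa$.
\item $E_1$ has a $\P*\dot\Ran$-absolute classification by $\kappa$-sequences of $E_0$-classes.
\item Some $\F\subset\omega^\omega$ with $|\F|\leq\kappa$ is $\leq^*$-unbounded in all $\P$-generic extensions.
\end{enumerate}
In particular, the least size of a random absolute classification of $E_1$ is $\bb$.
\end{thm}

\subsection{Analytic equivalence relations}

Theorem~\ref{thm:main} fails as stated for analytic relations. For an example, take isomorphism of countable linear orders and merge all the ill-founded orders into one class. Order types give an absolute classification by countable ordinals. The merged class is not Borel, so the relation is not classifiable by countable structures. The appropriate conclusion in the analytic case is a separation property.

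\begin{defn}
An analytic equivalence relation $E$ on $X$ is \textbf{approximable} if for every analytic $B\subset X^2\setminus E$ there is a Borel equivalence relation $F\supseteq E$, classifiable by countable structures, which is disjoint from $B$.
\end{defn}

If $E$ is Borel we may take $B=X^2\setminus E$. So a Borel equivalence relation is approximable just when it is classifiable by countable structures.

The link with $E_1$ is the next notion. A \textbf{partial equivalence relation} on $X$ is a symmetric and transitive $R\subset X^2$. Its domain is $\dom R=\set{x}{x\mathrel{R}x}$. A \textbf{$k$-line} in $\Mat$ is the set of all matrices which agree with a given one outside the $k$'th column.

\begin{defn}
A subset of $\Mat$ is \textbf{thin} if it is covered by countably many sets $Z$, from the $\sigma$-algebra generated by the analytic sets, such that for each $Z$ there is a $k$ for which $Z$ meets every $k$-line in at most one point.

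A partial equivalence relation $R$ on $X$ is \textbf{thick} if, whenever $\phi\colon\Mat\to X$ is Borel and $u\mathrel{E_1}v$ implies $\phi(u)\mathrel{R}\phi(v)$, there is an $R$-class whose preimage under $\phi$ is not thin.
\end{defn}

\begin{thm}\label{thm:analytic}
For an analytic equivalence relation $E$, the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is approximable.
\item $E$ has a classification, by $\omega_1$-sequences of hereditarily countable sets, which is $\P$-absolute for every $\P$ preserving $\omega_1$.
\item $E$ has a $\Coh*\dot\Hec$-absolute classification.
\item $E$ is generically classifiable and thick.
\end{enumerate}
These conditions hold if $E$ has a generically absolute classification of size $<\add$. They also hold if $E$ is generically classifiable and has a random absolute classification of size $<\bb$.
\end{thm}

Theorem~\ref{thm:main} follows by taking $E$ to be Borel.

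\subsection{Earlier work and outline}

For Borel orbit equivalence relations of Polish group actions, Theorem~\ref{thm:main} was known, and no bound on size is needed. Hjorth's dichotomy \cite{Hjo02} provides a turbulent action, and turbulence excludes generically absolute classifications \cite{LZ20,Sha}. Here there is no group, and $E_1$ shows that the size of the invariants has to enter the argument.

In Section~\ref{sec:tail} we show that small invariants imply thickness, and prove Theorem~\ref{thm:E1}. This develops the analysis of the tail model in \cite[Section 3]{Sha}. In Section~\ref{sec:pairs} we use thickness to find equivalent points which share as little information as possible. The construction follows the Gandy--Harrington approach to $E_1$ of Kechris and Louveau \cite{KL97}. Related constructions were used by de Rancourt and Miller \cite{dRM1} for countable unions of smooth equivalence relations.

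In Section~\ref{sec:split} we extract from a generically absolute classification a well-founded analysis of inequivalence. The use of walks there is inspired by the forcing treatment of turbulence due to Larson and Zapletal \cite[Chapter 3]{LZ20}. Section~\ref{sec:structures} combines the two to produce countable structures.

\section{Invariants of a generic tail}\label{sec:tail}

For $u\in\Mat$, let $u_n$ be the result of replacing the first $n$ columns of $u$ by zeros. For $f\in\omega^\omega$, say that $(n,m)$ is \textbf{below} $f$ if $m<f(n)$, and let $u\rest f$ be the restriction of $u$ to such pairs. We write $=^*$ for equality with finitely many exceptions. A \textbf{box} is a set
\[
B(u,g)=\set{v\in\Mat}{v\rest g=u\rest g}.
\]
A box is a product of Cantor sets, one for each column, and carries the coin-tossing measure. By the theorems of Kuratowski--Ulam and Fubini, a thin set is meager and null in every box.

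We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $F_n\subset(\omega\setminus n)\times\omega$ is finite for each $n$, then $\bigcup_nF_n$ lies below some $f\in\omega^\omega$. If $u\rest f=^*v\rest f$, then $u$ and $v$ agree on $F_n$ for all large $n$.
\end{itemize}

In the next two lemmas $c$ is an absolute $E_1$-invariant map, and $T(u)$ is the transitive closure of $\{c(u)\}$. Then $T(u)=T(u_n)\in V[u_n]$ for every $n$. The set $T(u)$ determines $c(u)$, which is its unique member of largest rank.

\begin{lem}\label{lem:cohen}
Let $u\in\Mat$ be Cohen generic over $V$. In $V[u]$ there is $\F\subset\omega^\omega$, with $|\F|\leq|T(u)|+\aleph_0$, which has the following property. If $W\supseteq V[u]$ is a generic extension of $V$, $g\in W$ dominates $\F$, and $v\in B(u,g)$ is Cohen generic over $W$, then $c(v)=c(u)$.
\end{lem}

The members of $\F$ will be diagonals as in \cite[Section 3]{Sha}. Choosing $v$ generically above $g$ is an idea of Larson recorded there.

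\begin{proof}
Let $\Coh_n$ be the poset of finite partial functions from $(\omega\setminus n)\times\omega$ to $2$. Work in $V[u]$. For $a\in T(u)$ and $n<\omega$, choose a $\Coh_n$-name $\tau^a_n\in V$ with $\tau^a_n[u]=a$. For $a,b\in T(u)$, choose $p^{a,b}_n\in\Coh_n$, contained in $u$, which forces
\[
\tau^a_n=\tau^a_{n+1}\in T(\dot u_n)
\]
and decides whether $\tau^b_n\in\tau^a_n$. Let $f_{a,b}$ be given by $(*)$ for the domains of the conditions $p^{a,b}_n$, and let $\F=\set{f_{a,b}}{a,b\in T(u)}$.

Fix $W$, $g$ and $v$ as in the statement. The forcing which adds $v$ consists of those $q\in\Coh_0$ that are compatible with $u\rest g$. For such $q$, let $u^q$ be $u$ overwritten by $q$. Then $u^q$ is Cohen generic over $V$, lies in $B(u,g)$, and satisfies $T(u^q)=T(u)$. For any finite $r\subset u^q$, the union $q\cup r$ is again a condition. So $q$ can be extended into any dense open subset of $\Coh_0$ in $V$. Hence $v$ is Cohen generic over $V$.

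For all $a,b$, the matrix $v$ extends $p^{a,b}_n$ for all large $n$. So $\tau^a_n[v]$ is eventually constant, with a value $\pi(a)\in T(v)$, and
\[
b\in a\iff\pi(b)\in\pi(a).
\]

We claim that $\pi$ is onto $T(v)$. Let $\sigma\in V$ be a $\Coh_0$-name, and let $q_0\subset v$ force $\sigma\in T(\dot u)$. Given a condition $q\supseteq q_0$, put $a=\sigma[u^q]\in T(u)$. Take $n$ beyond all columns mentioned in $q$, such that $\dom p^{a,a}_m$ lies below $g$ for all $m\geq n$. Then $\sigma[u^q]=\tau^a_n[u^q]$, and some finite $r\subset u^q$ forces this equality over $V$. If $v$ extends $q\cup r$, then $\sigma[v]=\tau^a_n[v]=\pi(a)$. The conditions $q\cup r$ so obtained are dense below $q_0$, and this proves the claim.

Since $T(v)$ is transitive, $\pi(a)=\set{\pi(b)}{b\in a}$ for all $a$. By induction on rank $\pi$ is the identity, so $T(u)=T(v)$.
\end{proof}

For random reals the family $\F$ can be found in $V$, and no mutual genericity is needed.

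\begin{lem}\label{lem:random}
Let $\kappa$ be infinite, and suppose that $|T(u)|\leq\kappa$ in $V[u]$ whenever $u\in\Mat$ is random over $V$. Then there is $\F\subset\omega^\omega$ in $V$, with $|\F|\leq\kappa$, which has the following property. If $u$ and $v$, in some generic extension, are each random over $V$, and $u\rest f=^*v\rest f$ for all $f\in\F$, then $c(u)=c(v)$.
\end{lem}

\begin{proof}
Let $\Ran_n$ be the measure algebra on the coordinates in $(\omega\setminus n)\times\omega$. Cardinals are preserved, so there are $\Ran_n$-names $\tau^n_\xi$, for $\xi<\kappa$, which are forced to list $T(\dot u_n)$. For each $\xi$ and $n$, choose a finite $N^n_\xi\subset\set{\tau^n_\eta}{\eta<\kappa}$ such that $\tau^0_\xi$ equals some member of $N^n_\xi$ with probability at least $1-2^{-n}$.

Fix $\xi,\zeta<\kappa$. By the $n$'th \emph{diagram} we mean the record of which equalities and memberships hold among the values of the names in
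\[
N^n_\xi\cup N^n_\zeta\cup N^{n+1}_\xi.
\]
This is a measurable function of $u_n$ with finite range. Outside a set of measure at most $2^{-n}$, it agrees with a function of the coordinates in a finite set $F_n\subset(\omega\setminus n)\times\omega$. Let $f_{\xi,\zeta}$ be given by $(*)$, and let $\F=\set{f_{\xi,\zeta}}{\xi,\zeta<\kappa}$.

Let $u,v$ be as in the statement. By the Borel--Cantelli lemma, for all $\xi,\zeta$ the $n$'th diagrams of $u$ and $v$ coincide for all large $n$. For $a\in T(u)$ and $a'\in T(v)$, write $a\sim a'$ if there is $\xi$ such that for all large $n$ some $\sigma\in N^n_\xi$ has $\sigma[u]=a$ and $\sigma[v]=a'$.

Let $a=\tau^0_\xi[u]$. By Borel--Cantelli again, for all large $n$ there is $\sigma_n\in N^n_\xi$ with $\sigma_n[u]=a$. Comparing diagrams, we see that $\sigma_n[v]$ is eventually constant. So every member of $T(u)$ is related to a member of $T(v)$, and by symmetry the converse holds too. Comparing diagrams also shows that if $a\sim a'$ and $b\sim b'$, then $b\in a\iff b'\in a'$. By induction on the rank of $a$, it follows that $a\sim a'$ implies $a=a'$. Thus $T(u)=T(v)$.
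\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E1}]
Clearly (2) implies (1).

Assume (1), witnessed by $c$. A real which is random over a $\P$-extension is random over $V$, and such reals occur in every Borel set of positive measure. So Lemma~\ref{lem:random} applies. Let $\F$ be the family it gives, and suppose that $g$ dominates $\F$ in a $\P$-extension $W$. Let $u$ be random over $W$, and obtain $v$ by flipping the entries $(n,g(n))$ of $u$. Then $v$ is also random over $W$, so $c(u)=c(v)$. But $u$ and $v$ differ in every column, a contradiction. This proves (3).

Assume (3). We may take the members of $\F$ to be strictly increasing. Random forcing is $\omega^\omega$-bounding, so $\F$ is unbounded in all $\P*\dot\Ran$-extensions. We use the map of \cite[Section 2]{Sha}, which sends $u$ to the sequence of $=^*$-classes of $u\rest f$, for $f\in\F$. It is an absolute $E_1$-invariant map. Suppose that $u$ and $v$ differ at entries $(n_i,m_i)$, with $n_0<n_1<\cdots$. Let $h(n)=m_i$, where $i$ is least with $n_i\geq n$. If $f$ is increasing and $u\rest f=^*v\rest f$, then $f\leq^*h$. So some $f\in\F$ distinguishes $u$ from $v$, and (2) holds.
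\end{proof}

\begin{prop}\label{prop:thick}
An analytic equivalence relation $E$ is thick if it has one of the following:
\begin{enumerate}[(i)]
\item a generically absolute classification of size $<\add$;
\item a $\Coh*\dot\Hec$-absolute classification;
\item a random absolute classification of size $<\bb$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c$ be the classification, and let $\phi$ be a Borel map sending $E_1$-related points to $E$-related points. By Shoenfield absoluteness, $c\circ\phi$ is an absolute $E_1$-invariant map, and we apply the lemmas above to it. Write $u*_gw$ for the matrix which equals $u$ below $g$ and $w$ elsewhere. It suffices to find $u$ and $g$ in $V$ such that
\begin{equation}\label{eq:box}
\set{w}{\phi(u*_gw)\mathrel{E}\phi(u)}\text{ is comeager or conull.}
\end{equation}

(i) Let $u$ be Cohen generic, and take $\F$ from Lemma~\ref{lem:cohen}. Cicho\'n and Pawlikowski \cite{CP86} proved that the bounding number of $V[u]$ is $\add^V$. So some $g\in V[u]$ dominates $\F$. If $w$ is Cohen generic over $V[u]$, then $V[u][w]$ is a Cohen extension of $V$, and the lemma gives $\phi(u*_gw)\mathrel{E}\phi(u)$. Hence in $V[u]$ the set in \eqref{eq:box} is comeager. The category quantifiers preserve analyticity, so the existence of such $u$ and $g$ is a $\boldsymbol\Sigma^1_1$ statement. It therefore holds in $V$.

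(ii) Splitting a Hechler real $d$ into $\lfloor d/2\rfloor$ and its sequence of parities shows that $\Hec$ is equivalent to $\Hec\times\Coh$. Let $u$ be Cohen over $V$, let $g$ be Hechler over $V[u]$, and let $w$ be Cohen over $V[u][g]$. Then $c$ is complete in $V[u][g][w]$, and we argue as in (i) with $W=V[u][g]$.

(iii) Since $\Ran$ is ccc and $\bb$ is regular, Lemma~\ref{lem:random} applies with some $\kappa<\bb$. Take $g\in V$ dominating $\F$. If $(u,w)$ is a random pair, then $u$ and $u*_gw$ are both random over $V$, so $\phi(u*_gw)\mathrel{E}\phi(u)$. Thus in $V$ this holds for almost all $(u,w)$, and \eqref{eq:box} follows from Fubini's theorem.
\end{proof}

\section{An effective intersection of two}\label{sec:pairs}

From now on $X=\omega^\omega$. This loses no generality, since all our notions are invariant under Borel isomorphism and countable spaces are trivial. All lightface statements relativize to a real parameter. We refer to \cite{Gao09,Kec95,Mos09} for the standard descriptive set theory used below.

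Let $\D(x)$ be the countable family of $\Delta^1_1(x)$ subsets of $X$. We use the usual coding of its members as $D_e(x)$, for $e<\omega$. The statement ``$D_e(x)$ is defined'' is $\Pi^1_1$, and when it holds, membership in $D_e(x)$ is given uniformly both by a $\Sigma^1_1$ formula and by a $\Pi^1_1$ formula. So ``$D_e(x)=D_{e'}(y)$'' and ``$D_e(x)\in\D(y)$'' are $\Pi^1_1$, where these statements include that the sets are defined. For a partial equivalence relation $R$ and $x\in\dom R$, let
\[
\D[[x]]_R=\bigcap_{y\mathrel{R}x}\D(y).
\]

For orbit equivalence relations, the intersection model of a point is already the intersection of two models \cite[Lemma 4.4]{Sha}. This section proves an effective analogue, with thickness in place of the group.

\begin{prop}\label{prop:pair}
Let $R$ be a thick $\Sigma^1_1$ partial equivalence relation, and let $A\subset\dom R$ be nonempty and $\Sigma^1_1$. Then there are $x\in A$ and $z\mathrel{R}x$ with $\D(x)\cap\D(z)=\D[[x]]_R$.
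\end{prop}

We begin with a variant of Mycielski's theorem. For a map $\sigma\colon Z\to Z$, let $Z^{[2]}=\set{(z,z')}{\sigma(z)=\sigma(z')}$.

\begin{lem}\label{lem:fusion}
Let $Z$ be a Polish space and $\sigma\colon Z\to Z$ continuous and open. Let $O\subset Z$ be nonempty and open, and let $G\subset Z$ and $H\subset Z^{[2]}$ be comeager. There is a continuous $\psi\colon\Mat\to G\cap O$ such that:
\begin{enumerate}
\item if $u$ and $v$ agree from column $k$ onward, then $\sigma^k\psi(u)=\sigma^k\psi(v)$;
\item if $u\neq v$ lie on the same $k$-line, then $(\sigma^k\psi(u),\sigma^k\psi(v))\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$. For $k\leq n$, call $s,t\in2^{n\times n}$ $k$-equivalent if they agree on the columns $k,\dots,n-1$. The $k$-equivalence classes form level $k$ of a finite tree, with leaves at level $0$ and root at level $n$. Let $C_n$ be the space of all $h\colon2^{n\times n}\to Z$ such that $\sigma^kh(s)=\sigma^kh(t)$ whenever $s,t$ are $k$-equivalent. Such an $h$ amounts to a labelling of the tree by points of $Z$, in which $\sigma$ sends the label of each node to that of its parent.

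\begin{claim}
The label of a given node is an open map $C_n\to Z$. The pair of labels of two distinct siblings is an open map $C_n\to Z^{[2]}$.
\end{claim}

\begin{proof}
Consider the basic open set of all $h$ with $h(s)\in U_s$ for each leaf $s$. Working up from the leaves, define open sets by $W_s=U_s$ and $W_t=\bigcap_r\sigma[W_r]$, where $r$ ranges over the children of $t$. Working down, put $W'_t=W_t$ for the root, and $W'_r=W_r\cap\sigma^{-1}[W'_t]$ for a child $r$ of $t$. The possible labels of a node $t$ are exactly the points of $W'_t$. The possible pairs of labels of distinct siblings $r,r'$ are exactly the points of $(W'_r\times W'_{r'})\cap Z^{[2]}$.
\end{proof}

Fix a complete metric on $Z$. Fix decreasing dense open sets $G_n\subset Z$ and $H_n\subset Z^{[2]}$ whose intersections are contained in $G$ and $H$. We choose $h_n\in C_n$, and open sets $U_s\ni h_n(s)$ for $s\in2^{n\times n}$, so that:
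\begin{itemize}
\item $U_s\subset G_n\cap O$, and $U_s$ has diameter less than $2^{-n}$;
\item $\overline{U_s}\subset U_{s\rest(n-1)\times(n-1)}$ if $n>0$;
\item $(\sigma^k[U_s]\times\sigma^k[U_t])\cap Z^{[2]}\subset H_n$ if $k$ is the last column in which $s$ and $t$ differ.
\end{itemize}
Stage $0$ is immediate. After stage $n$, consider the set of $h\in C_{n+1}$ with $h(s)\in U_{s\rest n\times n}$ for all $s$. It is open, and it contains $s\mapsto h_n(s\rest n\times n)$. By the claim it contains some $h_{n+1}$ whose leaves are labelled in $G_{n+1}$ and whose pairs of distinct siblings are labelled in $H_{n+1}$. Small enough neighborhoods of the points $h_{n+1}(s)$ complete the stage.

Let $\psi(u)=\lim_nh_n(u\rest n\times n)$, which is the unique point of $\bigcap_nU_{u\rest n\times n}$. Then (1) holds by the continuity of $\sigma$, and (2) by the last requirement.
\end{proof}

Let $\Omega_n$ be the $\Sigma^1_1$ set of all $\bar x\in X^n$ with $\omega_1^{\bar x}=\omega_1^{\mathrm{CK}}$. We give it the Gandy--Harrington topology, generated by its $\Sigma^1_1$ subsets. This topology is Polish, and every $\Sigma^1_1$ subset of $\Omega_n$ is clopen. Subtuples of members of $\Omega_n$ lie in the corresponding $\Omega_m$. By Gandy's basis theorem, if $x\in\Omega_1$, then every nonempty $\Sigma^1_1(x)$ subset of $X^n$ has a member $\bar y$ with $(x,\bar y)\in\Omega_{n+1}$.

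Fix a $\Sigma^1_1$ partial equivalence relation $R$, and consider the space of paths
\[
Z=\set{\vec x\in X^\omega}{(x_k,x_{k+1})\in R\cap\Omega_2\text{ for all }k}.
\]
We topologize it as a closed subspace of $(R\cap\Omega_2)^\omega$, so it is Polish. A basic open set is given by requirements $(x_k,x_{k+1})\in P_k$ for $k<n$, where the sets $P_k\subset R\cap\Omega_2$ are $\Sigma^1_1$. The shift $\sigma\colon Z\to Z$ is continuous. It is also open, since the second projection of $P_0$ is $\Sigma^1_1$.

\begin{lem}\label{lem:G}
For comeager many $\vec x\in Z$, we have $\bigcap_k\D(x_k)=\D[[x_0]]_R$.
\end{lem}

\begin{proof}
Fix $e$ and a nonempty basic open set $U$ which constrains only $x_0,\dots,x_n$. It suffices to find a nonempty open subset of $U$ on which $D_e(x_0)\in\bigcap_k\D(x_k)$ implies $D_e(x_0)\in\D[[x_0]]_R$.

Take $\vec x\in U$. If $D_e(x_0)$ is undefined, or belongs to $\D[[x_0]]_R$, then the same is true in a neighborhood of $\vec x$, since these conditions on $x_0$ are $\Sigma^1_1$ and $\Pi^1_1$ respectively.

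Otherwise let $D=D_e(x_0)$. We may assume that $D\notin\D(x_k)$ for some $k$. Indeed, if $D\in\D(x_n)$, then $\set{z}{z\mathrel{R}x_n,\ D\notin\D(z)}$ is nonempty and $\Sigma^1_1(x_n)$. It has a member $z$ with $(x_n,z)\in\Omega_2$, and we may replace all of $x_{n+1},x_{n+2},\dots$ by $z$.

So there are $k$ and indices $e=e_0,e_1,\dots,e_k$ with
\[
D_{e_i}(x_i)=D_{e_{i+1}}(x_{i+1})\text{ for }i<k,\qquad D_{e_k}(x_k)\notin\D(x_{k+1}).
\]
Each of these is a clopen condition on two consecutive coordinates. Together they define a neighborhood of $\vec x$ on which $D_e(x_0)\in\D(x_{k+1})$ fails.
\end{proof}

The next argument is the one in Harrington's proof of Silver's theorem.

\begin{lem}\label{lem:H}
For comeager many $(\vec x,\vec y)\in Z^{[2]}$, we have $\D(x_0)\cap\D(y_0)\subset\D(y_1)$.
\end{lem}

\begin{proof}
We write a point of $Z^{[2]}$ as $(x,\vec y)$, where $x=x_0$. The sets
\[
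O(P,U)=\set{(x,\vec y)}{(x,y_1)\in P,\ \vec y\in U},
\]
for $\Sigma^1_1$ sets $P\subset R\cap\Omega_2$ and open $U\subset Z$, form a basis. Fix $e,e'$. We show that
\[
N=\set{(x,\vec y)}{D_e(x)=D_{e'}(y_0)\notin\D(y_1)}
\]
is meager. It is a Boolean combination of analytic sets, so it has the Baire property. Suppose that it is comeager in a nonempty $O(P,U)$, and fix $(x,\vec y)\in N\cap O(P,U)$. Shrinking $P$ around $(x,y_1)$, we may assume that $D_e(x')$ is defined and not in $\D(z)$ for all $(x',z)\in P$. Then
\[
S=\set{(x',x'',z)\in\Omega_3}{(x',z),(x'',z)\in P,\ D_e(x')\neq D_e(x'')}
\]
is $\Sigma^1_1$.

If $D_e$ were constant on $\set{x'}{(x',y_1)\in P}$, its value would be both $\Sigma^1_1(y_1)$ and $\Pi^1_1(y_1)$, contrary to the choice of $P$. By the basis theorem, $S$ therefore contains a triple ending in $y_1$. So
\[
Q=\set{(x',x'',\vec z)}{(x',x'',z_1)\in S,\ \vec z\in U},
\]
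viewed as a closed subspace of $S\times U$, is a nonempty Polish space. The two maps $Q\to O(P,U)$ which forget $x'$ or $x''$ are continuous. They are also open, since projections of $\Sigma^1_1$ sets are $\Sigma^1_1$. So both preimages of $N$ are comeager in $Q$. A point in their intersection satisfies $D_e(x')=D_{e'}(z_0)=D_e(x'')$, which contradicts the definition of $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
The open set $O=\set{\vec x\in Z}{x_0\in A}$ is nonempty, because it contains the constant paths through $A\cap\Omega_1$. Apply Lemma~\ref{lem:fusion} to $O$ and the comeager sets of Lemmas~\ref{lem:G} and~\ref{lem:H}. Write $\psi(u)=\seqq{\phi_k(u)}{k<\omega}$.

If $u\mathrel{E_1}v$, then $\phi_k(u)=\phi_k(v)$ for some $k$, so $\phi_0(u)\mathrel{R}\phi_0(v)$. By thickness there is $z$ such that $\phi_0^{-1}([z]_R)$ is not thin. For $D\in\D(z)$ and $k<\omega$, let
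\[
Z_{D,k}=\set{u}{D\in\D(\phi_k(u))\setminus\D(\phi_{k+1}(u))}.
\]
This is a difference of coanalytic sets. By part (2) of Lemma~\ref{lem:fusion}, it meets each $k$-line in at most one point. So there is $u$, outside all the sets $Z_{D,k}$, such that $x=\phi_0(u)$ is $R$-related to $z$.

Let $D\in\D(x)\cap\D(z)$. By induction on $k$, we have $D\in\D(\phi_k(u))$ for all $k$. Since $\psi(u)$ lies in the set of Lemma~\ref{lem:G}, it follows that $D\in\D[[x]]_R$. The reverse inclusion is trivial.
\end{proof}

\section{Splitting inequivalent pairs}\label{sec:split}

We now turn a generically absolute classification into a descriptive set theoretic object. No assumption on size is made in this section.

Fix a $\Sigma^1_1$ enumeration $\seqq{R_i}{i<\omega}$ of the $\Sigma^1_1$ subsets of $X^2$. Using codes for $\Delta^1_1$ sets, we arrange that there is a $\Pi^1_1$ set $J\subset\omega$ such that the $R_j$, for $j\in J$, are exactly the $\Delta^1_1$ partial equivalence relations, and ``$j\in J$ and $x\mathrel{R_j}y$'' is $\Pi^1_1$. Say that $j$ \textbf{fits} $(z,x)$ if
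\[
j\in J,\qquad x\in\dom R_j,\qquad [x]_{R_j}\in\D(z).
\]
This is a $\Pi^1_1$ relation. For $K\subset\omega\times X^2$ and $R\subset X^2$, let $\Theta(K,R,x,y)$ be the statement:
\begin{quote}
for every $z\mathrel{R}x$ there is $j$ which fits $(z,x)$, such that $(j,x,y')\in K$ for every $y'\mathrel{R}y$.
\end{quote}
Define a monotone operator by
\[
\Gamma(K)=\set{(i,x,y)}{\Theta(K,R_i,x,y)\text{ or }\Theta(K,R_i,y,x)}.
\]
It sends $\Pi^1_1$ sets to $\Pi^1_1$ sets, uniformly in parameters. The following is a standard fact about such operators (see \cite[Section 7C]{Mos09}).

\begin{lem}\label{lem:fix}
There is a $\Pi^1_1$ set $K$ with $\Gamma(K)=K$, which is the union of a continuous increasing sequence $\seqq{K_\alpha}{\alpha<\omega_1}$ of Borel sets, such that $K_0=\emptyset$, $K_{\alpha+1}\subset\Gamma(K_\alpha)$, and every analytic subset of $K$ is contained in some $K_\alpha$.
\end{lem}

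\begin{proof}
Let $U$ be a good universal $\Pi^1_1$ set of pairs $(e,w)$, with $w\in\omega\times X^2$. Fix a recursive reduction of $U$ to the set of well-orders. Let $|e,w|$ be the resulting order type if $(e,w)\in U$, and $\omega_1$ otherwise. The relation $|e,w'|<|e,w|$ is $\Pi^1_1$. By the recursion theorem there is $e$ such that
\[
(e,w)\in U\iff w\in\Gamma\big(\set{w'}{|e,w'|<|e,w|}\big).
\]
Let $K=\set{w}{(e,w)\in U}$ and $K_\alpha=\set{w}{|e,w|<\alpha}$. The equivalence gives $K_{\alpha+1}\subset\Gamma(K_\alpha)\subset\Gamma(K)$. For $w\notin K$ it gives $w\notin\Gamma(K)$. The last assertion is the boundedness theorem.
\end{proof}

Fix these sets. Say that $R$ \textbf{splits} $(x,y)$ if $\Theta(K,R,x,y)$ or $\Theta(K,R,y,x)$. Thus $R_i$ splits $(x,y)$ if and only if $(i,x,y)\in K$, and by Shoenfield absoluteness this remains true in generic extensions. A partial equivalence relation vacuously splits any pair with a coordinate outside its domain.

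\begin{lem}\label{lem:reflect}
Suppose that a $\Sigma^1_1$ partial equivalence relation $R$ splits all pairs in a $\Sigma^1_1$ set $B$. Then so does some $\Delta^1_1$ partial equivalence relation containing $R$.
\end{lem}

\begin{proof}
By separation, $B$ is the union of two $\Sigma^1_1$ sets, with $\Theta(K,R,x,y)$ holding on the first and $\Theta(K,R,y,x)$ on the second. After reversing the pairs in the second set, we may assume that $\Theta(K,R,x,y)$ holds on $B$.

By $\Pi^1_1$ uniformization there is a partial function $j(x,y,z)$, with $\Pi^1_1$ graph, which selects a $j$ as in the statement $\Theta(K,R,x,y)$ whenever one exists for $z$. For $P\subset X^2$, let $\Phi(P)$ say:
\begin{quote}
if $(x,y)\in B$ and $z\mathrel{P}x$, then $j(x,y,z)$ is defined, and $(j(x,y,z),x,y')\in K$ for every $y'\mathrel{P}y$.
\end{quote}
Then $\Phi(R)$ holds, and $\Phi(P)$ implies that $P$ splits all pairs in $B$. The property $\Phi$ is $\Pi^1_1$ on $\Sigma^1_1$ and is preserved by increasing unions.

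Let $\langle P\rangle$ be the symmetric and transitive closure of $P$. The property $\Phi(\langle P\rangle)$ is also $\Pi^1_1$ on $\Sigma^1_1$. By the first reflection theorem, any $\Sigma^1_1$ set with this property has a $\Delta^1_1$ superset with this property, uniformly in the indices. So there is a uniformly $\Delta^1_1$ sequence with $R\subset P_0$, $\langle P_n\rangle\subset P_{n+1}$ and $\Phi(\langle P_n\rangle)$ for all $n$. Its union is as required.
\end{proof}

Let $\GH_n$ be Gandy--Harrington forcing: the nonempty $\Sigma^1_1$ subsets of $X^n$, ordered by inclusion. A filter which is generic over $V$ consists of all conditions containing a certain tuple, and we call such a tuple \textbf{generic}. Coordinate projections are forcing projections, and so we have the following.
\begin{enumerate}[(G1)]
\item Any subtuple of a generic tuple, in any order, is generic.
\item If $\bar x$ is generic and lies in the projection of a $\Sigma^1_1$ set $P$, then in a further extension there is $\bar y$ such that $(\bar x,\bar y)$ is generic and lies in $P$.
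\item If a generic $\bar x$ lies in a $\Pi^1_1$ set $C$, then it lies in a $\Sigma^1_1$ subset of $C$.
\end{enumerate}
For (G3), note that the conditions contained in $C$ or disjoint from $C$ are dense. Call a $\GH_1$-name $\tau$ \textbf{$R$-invariant} if $\tau[x]=\tau[y]$ for all generic pairs $(x,y)\in R$.

\begin{lem}\label{lem:names}
Let $R$ be a $\Sigma^1_1$ partial equivalence relation and $\tau$ an $R$-invariant name. Then $R$ splits every generic pair $(x,y)$ with $\tau[x]\neq\tau[y]$.
\end{lem}

\begin{proof}
We use induction on the rank of $\tau$, for all $R$ at once. By symmetry, assume that $b\in\tau[x]\setminus\tau[y]$. Suppose towards a contradiction that $\Theta(K,R,x,y)$ fails. It is a $\Sigma^1_1$ property of $(x,y,z)$ that $z$ witnesses this failure. So by (G2) there is a witness $z$ such that $(x,y,z)$ is generic.

Choose $(\sigma,A)\in\tau$ with $x\in A$ and $\sigma[x]=b$. Since $z\mathrel{R}x$, we have $b\in\tau[z]$, so $b=\sigma'[z]$ for some name $\sigma'$. Let $P\subset X\times A$ be a condition which contains $(z,x)$ and forces $\sigma'[\dot z]=\sigma[\dot x]$. Let $S$ be the transitive closure of
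\[
\set{(x_0,x_1)}{\exists w\ (w,x_0),(w,x_1)\in P}.
\]
This is a $\Sigma^1_1$ partial equivalence relation with $x\in\dom S\subset A$.

The name $\sigma$ is $S$-invariant. Indeed, by (G2) the two points of a generic pair in $S$ are the ends of a generic walk $(x_0,w_1,x_1,\dots,w_n,x_n)$, with $(w_i,x_{i-1}),(w_i,x_i)\in P$. By (G1), $\sigma[x_{i-1}]=\sigma'[w_i]=\sigma[x_i]$ for each $i$.

Next we show that $S$ splits $(x,y')$ for every $y'\mathrel{R}y$. If not, then by (G2) there is a counterexample with $(x,y,y')$ generic. Necessarily $y'\in\dom S\subset A$. So $\sigma[y']\in\tau[y']=\tau[y]$, and hence $\sigma[y']\neq b=\sigma[x]$. This contradicts the inductive hypothesis for $\sigma$ and $S$.

What we have just shown is a $\Pi^1_1$ property of $(x,y)$. By (G3), it holds on a $\Sigma^1_1$ set $Q$ containing $(x,y)$. In $V$, apply Lemma~\ref{lem:reflect} to $S$ and the set
\[
\set{(x_0,y')}{\exists y_0\ \big((x_0,y_0)\in Q\text{ and }y'\mathrel{R}y_0\big)}.
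\]
By absoluteness, we obtain $j\in J$ such that $S\subset R_j$ and $(j,x,y')\in K$ for every $y'\mathrel{R}y$.

The section $P_z=\set{x'}{(z,x')\in P}$ contains $x$ and is contained in $[x]_{R_j}$. So a point lies in $[x]_{R_j}$ if and only if it is $R_j$-related to some member of $P_z$, if and only if it is $R_j$-related to all of them. It follows that $[x]_{R_j}$ is $\Delta^1_1(z)$. Thus $j$ fits $(z,x)$, contradicting the choice of $z$.
\end{proof}

\begin{cor}\label{cor:split}
Let $E$ be a generically classifiable $\Sigma^1_1$ equivalence relation, and let $B\subset X^2\setminus E$ be $\Sigma^1_1$. Then $E$ splits all pairs in $B$.
\end{cor}

\begin{proof}
Let $c$ be a generically absolute classification, and let $\tau$ be a $\GH_1$-name for $c(\dot x)$. This name is $E$-invariant. The pairs in $B$ which $E$ does not split form a $\Sigma^1_1$ set. If it is nonempty, let $(x,y)$ be a generic member. Since $\GH_2$ is countable, $V[x,y]$ is contained in a Cohen extension of $V$. Hence $c(x)\neq c(y)$, contradicting Lemma~\ref{lem:names}.
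\end{proof}

\section{Producing countable structures}\label{sec:structures}

We use two forms of separation \cite{Kec95}.
\begin{itemize}
\item An analytic set which is covered by countably many coanalytic sets $C_n$ is a union of analytic sets $A_n\subset C_n$.
\item Suppose that an analytic set is invariant under an analytic equivalence relation and is contained in a coanalytic set. Then there is an invariant Borel set between the two.
\end{itemize}

A \textbf{target} is a standard Borel space $Y$ with a Borel action of a closed subgroup of $S_\infty$, whose orbit equivalence relation $\cong$ is Borel. Such a relation is classifiable by countable structures \cite[Section 2.7]{BK96}. Countable products of targets are targets.

Let $R$ be an analytic partial equivalence relation with Borel domain. Call $B\subset(\dom R)^2$ \textbf{$R$-resolvable} if there are a target $Y$ and a Borel map $g\colon\dom R\to Y$ such that
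\[
x\mathrel{R}y\implies g(x)\cong g(y),\qquad (x,y)\in B\implies g(x)\not\cong g(y).
\]
The $R$-resolvable sets are closed under countable unions and under reversal of pairs.

The next lemma passes from orbits to countable sets of orbits. Its first step is a Lusin--Novikov argument over a quotient; compare \cite{dRM2}.

\begin{lem}\label{lem:jump}
Let $R$ be as above and let $Y$ be a target. Let $Q\subset\dom R\times Y$ be invariant under $R\times{\cong}$. Suppose that $Q$ is the union of countably many analytic sets $A_n$, and that each section $(A_n)_x$ is contained in a single orbit. Let $B\subset(\dom R)^2$ be analytic, and let $g$ be a Borel partial function with $g(x)\in Q_x\setminus Q_y$ for all $(x,y)\in B$. Then $B$ is $R$-resolvable.
\end{lem}

\begin{proof}
Let $G$ be the acting group. We may assume that each $A_n$ is invariant under the action of $G$ on the second coordinate. Since $\cong$ is Borel, the first reflection theorem gives a Borel $A'_n$, with $A_n\subset A'_n\subset\dom R\times Y$, whose sections are again contained in single orbits. By invariant separation we may take $A'_n$ to be $G$-invariant.

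The $G$-orbits in $A'_n$ are its nonempty sections, so this action is smooth. By Burgess's theorem \cite{Bur79}, a smooth Borel action of a Polish group has a Borel transversal. A transversal for $A'_n$ is the graph of a Borel function $h_n$, with Borel domain, which picks a point from each nonempty section.

The analytic set $N=\set{(y,g(x))}{(x,y)\in B}$ is disjoint from $Q$. So there is an $(R\times{\cong})$-invariant Borel set $Q'$ with
\[
Q\subset Q'\subset\Big(\bigcup_nA'_n\Big)\setminus N.
\]
Then $Q'_x=Q'_y$ if $x\mathrel{R}y$, and $Q'_x\neq Q'_y$ if $(x,y)\in B$.

Let $Y'$ be the Borel set of sequences from $Y\sqcup\{*\}$ in which $*$ occurs infinitely often and the other entries are pairwise inequivalent. The group $G^\omega\rtimes S_\infty$ is isomorphic to a closed subgroup of $S_\infty$, and it acts on $Y'$. Two sequences lie in the same orbit exactly when they list the same $G$-orbits. So $Y'$ is a target.

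Define $g'(x)\in Y'$ as follows. Its $2n$'th entry is $h_n(x)$ if this is defined, lies in $Q'_x$, and is not equivalent to an earlier entry. All other entries are $*$. Then $g'$ is Borel and $g'(x)$ lists the orbits in $Q'_x$. So $g'$ witnesses that $B$ is $R$-resolvable.
\end{proof}

\begin{prop}\label{prop:resolve}
Let $\alpha<\omega_1$ and $i<\omega$. Let $R\subset R_i$ be a thick analytic partial equivalence relation with Borel domain. If $B\subset(\dom R)^2$ is analytic and $\{i\}\times B\subset K_\alpha$, then $B$ is $R$-resolvable.
\end{prop}

\begin{proof}
We use induction on $\alpha$, for all $i$, $R$ and $B$. The case $\alpha=0$ is trivial, and limit cases follow by taking countable unions.

Suppose that $\{i\}\times B\subset K_{\alpha+1}\subset\Gamma(K_\alpha)$. By separation and reversal we may assume that $\Theta(K_\alpha,R_i,x,y)$ holds on $B$. Then so does $\Theta(K_\alpha,R,x,y)$. For $j\in J$, consider the coanalytic set
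\[
C_j=\set{(x,y)}{(j,x,y')\in K_\alpha\text{ for every }y'\mathrel{R}y}.
\]
The triples $(x,y,z)$ with $(x,y)\in B$ and $z\mathrel{R}x$ form an analytic set. It is covered by the coanalytic sets ``$(x,y)\in C_j$ and $j$ fits $(z,x)$'', for $j\in J$. Divide it accordingly into analytic pieces, project these to the first two coordinates, and separate. We obtain Borel sets $G_j\subset C_j$ such that:
\begin{itemize}
\item[$(\dagger)$] if $(x,y)\in B$ and $z\mathrel{R}x$, then $(x,y)\in G_j$ for some $j$ which fits $(z,x)$.
\end{itemize}

Choose a real $p$ such that $R$ and $B$ are $\Sigma^1_1(p)$, the set $J$ is recursive in $p$, and the $G_j$ are uniformly $\Delta^1_1(p)$. Write $\D^p(x)$ and $D^p_e(x)$ for the relativized notions, and note that $\D(x)\subset\D^p(x)$. For $j\in J$, let
\[
O_j=\set{x\in\dom R_j}{[x]_{R_j}\in\D^p(z)\text{ for every }z\mathrel{R}x}.
\]
These sets are uniformly $\Pi^1_1(p)$. Thickness lets us choose $j$ independently of $z$.

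\begin{claim}
For every $(x,y)\in B$ there is $j\in J$ with $(x,y)\in G_j$ and $x\in O_j$.
\end{claim}

\begin{proof}
The counterexamples form a $\Sigma^1_1(p)$ set. Suppose that it is nonempty, and apply Proposition~\ref{prop:pair}, relativized to $p$, to its first projection. We get a counterexample $(x,y)$ and some $z\mathrel{R}x$ with $\D^p(x)\cap\D^p(z)=\D^p[[x]]_R$. Take $j$ from $(\dagger)$. The class $[x]_{R_j}$ belongs to $\D^p(z)$. It also belongs to $\D^p(x)$, since $R_j$ is $\Delta^1_1$. So $x\in O_j$, a contradiction.
\end{proof}

By separation and closure under countable unions, we may now assume that a single $j\in J$ works for all of $B$. Choose a Borel set $X'\subset O_j\cap\dom R$ containing the first projection of $B$, and let
\[
S=R\cap R_j\cap(X'\times X').
\]
This is an analytic partial equivalence relation with domain $X'$.

Since $X'\subset O_j$, the analytic set $\set{(z,x)}{z\mathrel{R}x,\ x\in X'}$ is covered by the coanalytic sets $\set{(z,x)}{D^p_e(z)=[x]_{R_j}}$, for $e<\omega$. So it is a union of analytic sets $P_e$ such that each section $(P_e)_z$ lies in a single $S$-class. In particular, each $R$-class contains only countably many $S$-classes. Since $R$ is thick and thin sets are closed under countable unions, $S$ is thick.

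Let
\[
B'=\set{(x,y')\in X'\times X'}{\exists y\ \big((x,y)\in B\text{ and }y'\mathrel{R}y\big)}.
\]
As $B\subset C_j$, we have $\{j\}\times B'\subset K_\alpha$. By the inductive hypothesis, $B'$ is $S$-resolvable, say by $g\colon X'\to Y$. Put
\[
Q=\set{(z,w)}{\exists x\in X'\ \big(z\mathrel{R}x\text{ and }w\cong g(x)\big)}.
\]
This set is $(R\times{\cong})$-invariant. It is the union of the analytic sets
\[
\set{(z,w)}{\exists x\ \big((z,x)\in P_e\text{ and }w\cong g(x)\big)},
\]
and each section of one of these lies in a single orbit. If $(x,y)\in B$, then $g(x)\in Q_x$. Also $g(x)\notin Q_y$, since $g(x)\not\cong g(y')$ for all $y'\in X'$ with $y'\mathrel{R}y$. By Lemma~\ref{lem:jump}, $B$ is $R$-resolvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
(d) implies (a). Let $B\subset X^2\setminus E$ be analytic. After relativizing, we may assume that $B$ is $\Sigma^1_1$ and that $E=R_i$ for some $i$. By Corollary~\ref{cor:split}, $\{i\}\times B\subset K$. By Lemma~\ref{lem:fix}, $\{i\}\times B\subset K_\alpha$ for some $\alpha<\omega_1$. By Proposition~\ref{prop:resolve}, $B$ is $E$-resolvable, say by $g$. The pullback of $\cong$ by $g$ is the required relation $F$.

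(a) implies (b). Let $B_\alpha$, for $\alpha<\omega_1$, be the Borel constituents of the coanalytic set $X^2\setminus E$. For each $\alpha$, choose a Borel equivalence relation $F_\alpha\supseteq E$ which is classifiable by countable structures and disjoint from $B_\alpha$. Composing a Borel reduction with the Scott analysis gives an absolute classification $c_\alpha$ of $F_\alpha$ by hereditarily countable sets. Let
\[
c(x)=\seqq{c_\alpha(x)}{\alpha<\omega_1^V}.
\]
The statements $E\subset F_\alpha$ and $F_\alpha\cap B_\alpha=\emptyset$ are absolute. So $c$ is an absolute $E$-invariant map. In an extension with the same $\omega_1$, the sets $B_\alpha$ still cover $X^2\setminus E$, so $c$ is complete there.

(b) implies (c), because $\Coh*\dot\Hec$ is ccc.

(c) implies (d). Every Cohen extension is contained in a $\Coh*\dot\Hec$-extension, so $E$ is generically classifiable. It is thick by Proposition~\ref{prop:thick}(ii).

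The last two assertions of the theorem follow from Proposition~\ref{prop:thick}(i) and (iii), which give (d). This also completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Further questions}

For a generically classifiable Borel equivalence relation, the least size of the invariants is either countable or at least $\add$. For analytic relations, Theorem~\ref{thm:analytic} gives only that it is either at most $\aleph_1$ or at least $\add$. We have not decided whether $\aleph_1$ can be lowered.

\begin{question}
Does every approximable analytic equivalence relation have a generically absolute classification by hereditarily countable sets? Does it have an absolute classification?
\end{question}

In part (2) of Theorem~\ref{thm:main}, the random absolute classification supplies thickness. Generic classifiability is used only in Corollary~\ref{cor:split}.

\begin{question}
Which Borel equivalence relations have a random absolute classification of size $<\bb$?
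\end{question}

\end{document}
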